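\documentclass[aps,prd,nofootinbib,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{The singularity problem and a minimal radius from noncanonical noncommutativity}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The interior of a Schwarzschild black hole is treated as a Kantowski-Sachs model with noncanonical commutation relations. An algebra globally isomorphic to the Heisenberg-Weyl algebra is given for which the Wheeler-DeWitt equation has infinitely many independent solutions that are square integrable over the whole minisuperspace. Every such solution is proved to vanish identically below a fixed areal radius, although no boundary condition is imposed. The probability is thus exactly zero on a neighborhood of the singularity, the same for all states. It is also proved that no state has this property for the algebra of Bastos, Bertolami, Dias and Prata. There the probability of a radius smaller than $\rho$ decays at best as $|\ln\rho|^{-1/2}$, and at exactly this rate for a dense set of states. The coefficient is computed in terms of the flux at the singularity, which can be exponentially small but is never zero.
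\end{abstract}

\maketitle

\section{Introduction}

Noncommutativity is a recurrent ingredient of attempts to describe gravity at the Planck scale \cite{SW}, and minisuperspace models allow its consequences to be worked out in detail \cite{GOR}. For the interior of a Schwarzschild black hole (BH) the relevant model is that of Kantowski and Sachs (KS), with two scale factors $\Omega$ and $\beta$. Its Wheeler-DeWitt (WDW) equation has no square integrable solutions, so Born's rule cannot be applied directly. One may then ask whether some deformation of the Heisenberg-Weyl (HW) algebra makes the solutions normalizable and keeps them away from the singularity.

Constant commutators do not suffice \cite{Dominguez,canonical}. The closest earlier results are due to Bastos, Bertolami, Dias and Prata, who had the idea of using a noncanonical algebra which is globally isomorphic to the HW algebra. Their commutators are linear in the generators. In terms of auxiliary canonical variables $\Omega_c,\beta_c$ they found that: (i) the solutions are square integrable at constant $\beta_c$, and the probability on these hypersurfaces tends to zero as $\Omega_c,\beta_c\to+\infty$ \cite{BBDP1}; (ii) under regularity assumptions, it also tends to zero as $\beta_c\to+\infty$ with $\Omega_c$ in a compact set \cite{BBDP2}. Their algebra was later shown to have no minimal length \cite{DP}. Both (i) and (ii) concern limits, and neither bounds the probability of a given neighborhood of the singularity. In the commutative theory, DeWitt's condition that the wave function vanish at the singularity itself \cite{DeWitt} has been examined in Refs.~\cite{BL,Perry}. Bounces of expectation values have been obtained in unimodular and relational quantizations \cite{Gielen,FR}, and bounces of effective trajectories in loop models \cite{AOS}. The radius at the bounce then depends on the state or on the mass.

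In this work the limit is replaced by an exact and state independent statement. Let $P(\rho)$ be the probability that the areal radius is smaller than $\rho$. The main result is that, for any $R_0>0$, there is a noncanonical algebra globally isomorphic to the HW algebra whose WDW equation has an infinite dimensional space of solutions in $L^2(\mathbb{R}^2)$, and
\begin{equation}\label{main}
P(R_0)=0\quad\text{for every one of them.}
\end{equation}
No hypersurface has to be chosen and no regularity is assumed. To establish that the change of algebra is necessary, the optimal decay of $P(\rho)$ is also determined for the algebra of Refs.~\cite{BBDP1,BBDP2}. It is only logarithmic, so that in that model all inverse powers of the radius have infinite expectation value in every state.

The KS model is recalled first. The new algebra is then introduced, Eq.~(\ref{main}) is derived from a uniqueness argument along characteristics, and the solutions are constructed by a Laplace transform. Finally, the decay law for the linear algebra is obtained by asymptotic methods, and its coefficient is estimated.

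\section{Noncanonical noncommutative quantum cosmology}

\subsection{The model}

Units are such that $\hbar=c=G=1$. In Misner's variables the KS metric is
\begin{equation}\label{metric}
ds^2=-N^2dt^2+e^{2\sqrt3\beta}dr^2+R^2\,(d\vartheta^2+\sin^2\vartheta\,d\varphi^2),\qquad R=e^{-\sqrt3(\Omega+\beta)} .
\end{equation}
The interior of a BH of mass $M$ has $R=t$ and $e^{2\sqrt3\beta}=N^{-2}=2M/t-1$. Notice that $\Omega\to+\infty$ both at the singularity and at the horizon. The two are distinguished by $X=\Omega+\beta$, which tends to $+\infty$ at the singularity and stays finite at the horizon. The WDW equation is taken with the factor ordering of Ref.~\cite{BBDP1},
\begin{equation}\label{WDW}
\hat H\psi=0,\qquad \hat H=-\hat P_\Omega^2+\hat P_\beta^2-48\,e^{-2\sqrt3\hat\Omega} .
\end{equation}

Each algebra below is represented by self-adjoint operators on $L^2(\mathbb{R}^2)$. The elements of this space that satisfy Eq.~(\ref{WDW}) in the sense of distributions form a closed subspace $\mathcal N$, the space of normalizable solutions. Let $\hat R=e^{-\sqrt3\hat X}$, with $\hat X=\hat\Omega+\hat\beta$, and let $\Pi_\rho$ be its spectral projection for $R<\rho$. For a unit vector $\psi\in\mathcal N$, Born's rule gives
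\begin{equation}\label{prob}
P(\rho)=\|\Pi_\rho\psi\|^2 .
\end{equation}
This quantity refers to the scale factors of the metric, and it is the same in unitarily equivalent representations.

\subsection{An algebra with a minimal radius}

Fix $\gamma>0$ and $0<R_0<R_1$. Let $\chi:\mathbb{R}\to[0,1]$ be any smooth function equal to $0$ on $(-\infty,R_0]$ and to $1$ on $[R_1,\infty)$. Consider the algebra
\begin{equation}\label{alg}
[\hat\Omega,\hat P_\Omega]=[\hat\beta,\hat P_\beta]=i,\qquad
[\hat P_\Omega,\hat P_\beta]=6i\gamma\left(e^{-2\sqrt3\hat\Omega}+\chi(\hat R)\,e^{-2\sqrt3\hat\beta}\right),
\end{equation}
all other pairs of generators commuting. It is obtained from HW variables through the Darboux map
\begin{equation}\label{darboux}
\hat\Omega=\hat\Omega_c,\quad \hat\beta=\hat\beta_c,\quad
\hat P_\Omega=\hat P_{\Omega_c}+\hat\Gamma,\quad \hat P_\beta=\hat P_{\beta_c}+\hat\Gamma,\qquad
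\Gamma=\sqrt3\gamma\left(e^{-2\sqrt3\Omega}-\chi(R)\,e^{-2\sqrt3\beta}\right).
\end{equation}
Indeed, $[\hat P_\Omega,\hat P_\beta]=-i(\partial_\Omega-\partial_\beta)\Gamma$ and $(\partial_\Omega-\partial_\beta)R=0$. The map is inverted by subtracting $\hat\Gamma$, so the isomorphism is global. On $L^2(d\Omega\,d\beta)$ each momentum is conjugate to the usual one by a phase factor, and is therefore self-adjoint. The radius is a multiplication operator with spectrum $[0,\infty)$. Hence the algebra alone does not exclude any radius.

It is convenient to use the null coordinates
\begin{equation}\label{uv}
u=R,\qquad v=e^{-\sqrt3(\Omega-\beta)},\qquad
\|\psi\|^2=\int_0^\infty\!\!\int_0^\infty|\psi|^2\,\frac{du\,dv}{6uv},
\end{equation}
in which the commutative constraint is known to have constant coefficients \cite{HL,FR}. The singularity lies at $u=0$ and the horizon at $v=0$. From Eq.~(\ref{darboux}),
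\begin{equation}
\hat P_\Omega+\hat P_\beta=2\sqrt3\,iu\,(\partial_u-iA),\qquad
\hat P_\Omega-\hat P_\beta=2\sqrt3\,iv\,\partial_v,\qquad
A=\gamma\left(v-\frac{\chi(u)}{v}\right).
\end{equation}
Half the anticommutator of these two operators is $\hat P_\Omega^2-\hat P_\beta^2$, and $e^{-2\sqrt3\Omega}=uv$. Thus $\hat H=12uv\,\mathcal L$, and the WDW equation reads
\begin{equation}\label{L}
\mathcal L\psi\equiv\partial_u\partial_v\psi-iA\,\partial_v\psi-\left(4+\frac i2\,\partial_vA\right)\psi=0,\qquad u,v>0 .
\end{equation}

The first step is to show that normalizability acts as a boundary condition. Let $\psi\in\mathcal N$, and extend it by zero outside the quadrant $u,v>0$. The extension is locally square integrable for the measure $du\,dv$. The coefficients of $\mathcal L$ are smooth on the open set
\[
\mathcal O=\{(u,v)\in\mathbb{R}^2:\ u<R_0\ \text{ or }\ v>0\}.
\]
Take $\varphi\in C_c^\infty(\mathcal O)$ and a smooth function $j$ equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. Then $\varphi_\delta=\varphi\,j(u/\delta)\,j(v/\delta)$ is a test function in the quadrant, so that $\int\psi\,\mathcal L^{t}\varphi_\delta\,du\,dv=0$, where $\mathcal L^t$ is the transpose of $\mathcal L$.

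The only second derivative in $\mathcal L$ is the mixed one. The terms of $\mathcal L^t\varphi_\delta$ in which a cutoff is differentiated are therefore of two kinds. Some are $O(\delta^{-1})$ and supported in a bounded part of the strip $0<u<2\delta$ or of the strip $0<v<2\delta$. The remaining one is $O(\delta^{-2})$ and supported in the square $0<u,v<2\delta$. For any subset $Q$ of the quadrant, the Cauchy-Schwarz inequality gives
\begin{equation}\label{CS}
\int_Q|\psi|\,du\,dv\le\|1_Q\psi\|\left(6\int_Q uv\,du\,dv\right)^{1/2}.
\end{equation}
The last factor is $O(\delta)$ for the strips and $O(\delta^2)$ for the square. Each of these terms thus contributes $O(\|1_Q\psi\|)$, which tends to zero with $\delta$. In the limit $\int\psi\,\mathcal L^t\varphi\,du\,dv=0$, that is,
\begin{equation}\label{ext}
\text{the extension of $\psi$ by zero satisfies $\mathcal L\psi=0$ in all of $\mathcal O$.}
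\end{equation}

The second step is to propagate this information inwards. In the half plane $u<R_0$ one has $A=\gamma v$, and Eq.~(\ref{ext}) becomes $\partial_u\partial_v\psi=i\gamma\,\partial_v(v\psi)+(4-i\gamma/2)\psi$. It follows that, almost everywhere in this half plane,
\begin{equation}\label{goursat}
\psi(u,v)=i\gamma v\int_0^u\psi(u',v)\,du'+\left(4-\frac{i\gamma}{2}\right)\int_0^u\!\!\int_0^v\psi(u',v')\,dv'du' ,
\end{equation}
because the difference of the two sides is annihilated by $\partial_u\partial_v$ and vanishes both for $u<0$ and for $v<0$. Fix $V>0$ and set $n(u)=\int_0^V|\psi(u,v)|\,dv$, which is integrable on $(0,R_0)$ by Eq.~(\ref{CS}). Equation (\ref{goursat}) yields
\[
n(u)\le(4+2\gamma)\,V\int_0^u n(u')\,du' ,
\]
and Gronwall's inequality gives $n=0$. Since $V$ is arbitrary,
\begin{equation}\label{gap}
\psi=0\qquad\text{for } u<R_0 .
\end{equation}
For $\gamma=0$ the same two steps apply with $R_0=\infty$, and one recovers the absence of normalizable solutions in the commutative model.

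The third step is to show that $\mathcal N$ is not trivial when $\gamma>0$. Suppose first that $\chi$ is replaced by the constant $1$. Then $A=A(v)=\gamma(v-1/v)$, the operator $\partial_u$ commutes with $\mathcal L$, and the proof of Eq.~(\ref{ext}) applies with $\mathcal O=\{v>0\}$. Equation (\ref{L}) now has the form of a charged field equation in an electric field that depends on one null coordinate. It can be reduced to first order, as was done for the Dirac equation in Ref.~\cite{TTW}. Let
\[
\tilde\psi(\lambda,v)=\int_0^\infty e^{-\lambda u}\,\psi(u,v)\,du,\qquad\lambda=x+ik,\quad x>0 .
\]
By Eq.~(\ref{ext}) there are no boundary terms, and $(\lambda-iA)\,\partial_v\tilde\psi=(4+iA'/2)\,\tilde\psi$. Hence
\begin{equation}\label{sol}
\tilde\psi(\lambda,v)=\frac{C(\lambda)}{\sqrt{\lambda-iA(v)}}\,\exp\left[4\int_0^v\frac{dv'}{\lambda-iA(v')}\right],
\end{equation}
where $C$ is holomorphic for $x>0$ and the principal root is taken.

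The norm follows from the Paley-Wiener theorem for the Bergman space \cite{Duren}. It states that the Laplace transform maps $L^2((0,\infty),du/u)$ bijectively onto the holomorphic functions on $x>0$ that are square integrable for $dx\,dk$, and that $\int|f|^2du/u=\pi^{-1}\int|\tilde f|^2dx\,dk$. Now $A$ maps $(0,\infty)$ onto $\mathbb{R}$ with $A'\ge\gamma$, so that
\[
0\le\re\int_0^v\frac{dv'}{\lambda-iA(v')}\le\frac1\gamma\int_{\mathbb{R}}\frac{x\,dA}{x^2+(k-A)^2}=\frac\pi\gamma .
\]
Consequently,
\begin{equation}\label{norm}
\int|C|^2\omega\,dx\,dk\ \le\ 6\pi\|\psi\|^2\ \le\ e^{8\pi/\gamma}\int|C|^2\omega\,dx\,dk ,
\end{equation}
with the weight
\begin{equation}\label{weight}
\omega(\lambda)=\int_0^\infty\frac{dv}{v\,|\lambda-iA(v)|}
=\int_{\mathbb{R}}\frac{dA}{\sqrt{A^2+4\gamma^2}\;|\lambda-iA|}\le\frac{\pi}{\sqrt{2\gamma x}} .
\end{equation}
Here the identity $vA'=\sqrt{A^2+4\gamma^2}$ and the Cauchy-Schwarz inequality were used. Conversely, let $C$ be holomorphic with $\int|C|^2\omega\,dx\,dk<\infty$. By the same theorem, applied for almost every $v$, Eq.~(\ref{sol}) is the Laplace transform of a function $\psi$ of finite norm. Fourier inversion on the line $x=1$ shows that $\psi$ satisfies Eq.~(\ref{L}). Equations (\ref{sol}) and (\ref{norm}) therefore describe all normalizable solutions for $\chi\equiv1$.

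In particular, one may take
\begin{equation}\label{examples}
C(\lambda)=e^{-\lambda R_1}(1+\lambda)^{-m},\qquad m=1,2,\dots,
\end{equation}
since $\int|1+\lambda|^{-2}x^{-1/2}dx\,dk=\pi\int_0^\infty x^{-1/2}(1+x)^{-1}dx<\infty$. The factor $e^{-\lambda R_1}$ translates a solution by $R_1$ in the variable $u$. These linearly independent solutions are thus supported in $u\ge R_1$. The original function $\chi$ equals $1$ there, so they also solve the WDW equation of the algebra (\ref{alg}). Together with Eq.~(\ref{gap}), this proves the main result:

\emph{For the algebra (\ref{alg}), with any $\gamma>0$ and $0<R_0<R_1$, the space $\mathcal N$ is infinite dimensional, and every $\psi\in\mathcal N$ vanishes in the region $R<R_0$. Hence every normalized solution satisfies}
\begin{equation}\label{result1}
P(R_0)=0,\qquad \langle\hat R^{-q}\rangle\le R_0^{-q}\quad\text{for all } q>0 .
\end{equation}

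The case $q=6$ bounds the factor that makes the Kretschmann scalar $48M^2/R^6$ diverge. Since the wave function itself is zero, the hypersurface probability of Ref.~\cite{BBDP1} also vanishes in this region, before any limit is taken.

The real analytic algebra with $\chi\equiv1$ contains no preassigned radius $R_0$, and retains part of the result. If $C$ describes a normalizable solution, then $e^{-\lambda\rho}C$ describes one with $P(\rho)=0$. By Eq.~(\ref{norm}) and dominated convergence, the latter tends to the former as $\rho\to0$. For that algebra, the solutions that vanish on a neighborhood of the singularity are therefore dense in $\mathcal N$.

\subsection{The decay law for linear commutators}

Let $\theta,\eta,\epsilon>0$ with $\theta\eta<1$, and define
\[
s=\sqrt{1-\theta\eta},\qquad \tau=\frac{\theta}{1+s},\qquad g=\frac{\epsilon s(1+s)^2}{2},\qquad
\hat Z=\epsilon(1+s)^2(\hat\Omega+\tau\hat P_\beta).
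\]
The nonzero commutators of the algebra of Refs.~\cite{BBDP1,BBDP2} are
\begin{equation}\label{lin}
[\hat\Omega,\hat\beta]=i(\theta+\tau^2\hat Z),\qquad
[\hat P_\Omega,\hat P_\beta]=i(\eta+\hat Z),\qquad
[\hat\Omega,\hat P_\Omega]=[\hat\beta,\hat P_\beta]=i(1+\tau\hat Z).
\end{equation}
After the constant of motion found there is diagonalized, with eigenvalue $a$, their representation acts on $L^2(dz\,da)$ as
\begin{equation}\label{rep}
\hat\Omega=sz+\tau W,\quad \hat\beta=is\,\partial_a-i\tau\,\partial_z,\quad
\hat P_\Omega=-i\partial_z,\quad \hat P_\beta=-W,\qquad W=gz^2+\eta z-a .
\end{equation}
Equation (\ref{lin}) can be checked directly from $\hat Z=2gz$ and $\tau\eta=1-s$. A square integrable $\psi$ lies in $\mathcal N$ if and only if, for almost every $a$,\footnote{In the notation of Refs.~\cite{BBDP1,BBDP2}, $g=-F\mu^2$. The cross term between $z^2$ and $\eta z-a$ is printed with the opposite sign in their potential. The sign used here is the one that follows from their Darboux map.}
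\begin{equation}\label{ode}
\psi''+(W^2-U)\,\psi=0,\qquad U=48\,e^{-2\sqrt3\Omega},\qquad\Omega=sz+\tau W ,
\end{equation}
where primes now denote $\partial_z$. In this subsection all estimates are uniform for $a$ in compact sets. The letter $K$ stands for constants that may change from line to line.

For large $|z|$ one uses the Liouville-Green functions \cite{Olver}
\begin{equation}
f_{\rm s}=W^{-1/2}e^{iS},\qquad f_{\rm h}=W^{-1/2}e^{-iS},\qquad S=\frac{gz^3}{3}+\frac{\eta z^2}{2}-az .
\end{equation}
Writing $\psi=\sigma f_{\rm s}+hf_{\rm h}$ and $\psi'=\sigma f_{\rm s}'+hf_{\rm h}'$ turns Eq.~(\ref{ode}) into the exact system
\begin{equation}\label{sys}
\sigma'=\frac{E}{2i}\left(\sigma+he^{-2iS}\right),\qquad
h'=-\frac{E}{2i}\left(\sigma e^{2iS}+h\right),\qquad
E=\frac UW-\frac{3W'^2}{4W^3}+\frac{g}{W^2}.
\end{equation}
By Gronwall's inequality, $|\sigma|+|h|$ changes over an interval by at most a factor $\exp\int|E|\,dz$. Since $\tau g>0$, the function $U$ is a Gaussian and $E=O(z^{-4})$. Therefore
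\begin{equation}\label{limits}
\sigma=\sigma_\pm(a)+O(|z|^{-3}),\qquad h=h_\pm(a)+O(|z|^{-3}),\qquad z\to\pm\infty ,
\end{equation}
with limits and errors bounded by a constant times the Cauchy data $(\psi,\psi')$ at $z=0$.

Every solution of Eq.~(\ref{ode}) is thus $O(1/|z|)$, and its $L^2(dz)$ norm is equivalent to the norm of its Cauchy data. A solution will be called regular if these data are compactly supported $C^1$ functions of $a$. Regular solutions belong to $\mathcal N$. They are dense in it, as one sees by truncating and then smoothing the data. The $a$-derivatives of the coefficients in Eq.~(\ref{sys}) are $O(|z|^{-3})$, which is still integrable. For a regular solution, $\partial_a\sigma$ and $\partial_ah$ are consequently bounded and converge uniformly as $z\to\pm\infty$, and $\sigma_\pm$ are of class $C^1$.

The meaning of the two branches follows from Eq.~(\ref{rep}), which gives
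\begin{equation}\label{conj}
\hat X\,e^{iS}=e^{iS}(2\hat\Omega+\hat\beta),\qquad \hat X\,e^{-iS}=e^{-iS}\hat\beta .
\end{equation}
The second identity shows that $\hat X$ is self-adjoint on its maximal domain. On the branch $f_{\rm s}$ it grows like $2\Omega$, as at the singularity. On the branch $f_{\rm h}$ this growth is absent, as at the horizon. The conserved current of Eq.~(\ref{ode}) is $J=\im(\bar\psi\psi')=|\sigma|^2-|h|^2$, so the total flux carried by the singular branches is
\begin{equation}
\Sigma=\int\left(|\sigma_+|^2+|\sigma_-|^2\right)da\ \in[0,\infty].
\end{equation}

To relate $P(\rho)$ to $\Sigma$, pass to the coordinates $(y,a)$, with $y=z+\tau a/s$. The Jacobian is $1$, and $\hat\beta=is\,\partial_a$ at fixed $y$. Hence $\hat X$ acts separately on each fiber $L^2(da)$ of fixed $y$, whose norm is denoted by $\|\cdot\|_y$. Define $\ell>0$ by
\begin{equation}\label{ell}
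2\tau g\,\ell^2=\frac{1}{\sqrt3}\ln\frac1\rho ,
\end{equation}
so that $\Pi_\rho$ projects onto $X>2\tau g\ell^2$. Let $\Theta$ be the projection onto $|y|>\ell$. It commutes with $\Pi_\rho$.

Given a pair $c=(c_+,c_-)$ of compactly supported $C^1$ functions of $a$, set
\[
\varphi_c=\left[c_+(a)\,j(z/z_0)+c_-(a)\,j(-z/z_0)\right]f_{\rm s},
\]
with $j$ as before and $z_0$ so large that $W\ge1$ on the support. On this support $\Omega=\tau gy^2+O(1+|y|)$. From Eq.~(\ref{conj}) one obtains $\|\varphi_c\|_y\le K/(1+|y|)$ and $\|(\hat X-2\tau gy^2)\varphi_c\|_y\le K$. Chebyshev's inequality in each fiber then gives
\[
\|(\Pi_\rho-\Theta)\varphi_c\|_y\le K\min\left\{\frac1{1+|y|},\ \frac1{|y^2-\ell^2|}\right\}.
\]
Squaring and integrating, with the first bound where $|y|$ is within unit distance of $\ell$ and the second elsewhere, one finds
\begin{equation}\label{proj}
\|(\Pi_\rho-\Theta)\varphi_c\|=O(\ell^{-1}).
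\end{equation}
Moreover, on each of the half lines $\pm y>\ell$ one has $\int dz/W=(g\ell)^{-1}+O(\ell^{-2})$, whereas $\int e^{-2iS}dz/W=O(\ell^{-4})$ after an integration by parts. By Eq.~(\ref{limits}), for any $\psi\in\mathcal N$,
\begin{equation}\label{overlap}
\|\Theta\varphi_c\|^2=\frac{\|c\|^2}{g\ell}+O(\ell^{-2}),\qquad
\langle\Theta\varphi_c,\psi\rangle=\frac{\langle c,\sigma\rangle}{g\ell}+O(\ell^{-2}),
\end{equation}
where $\langle c,\sigma\rangle=\int(\bar c_+\sigma_++\bar c_-\sigma_-)\,da$ and $\|c\|^2=\langle c,c\rangle$.

Since $\|\Theta\psi\|\to0$, Eqs.~(\ref{proj}) and (\ref{overlap}) imply
\[
\langle\Theta\varphi_c,\Pi_\rho\psi\rangle=\langle\Pi_\rho\varphi_c,\Theta\psi\rangle=\frac{\langle c,\sigma\rangle}{g\ell}+o(\ell^{-1}).
\]
The Cauchy-Schwarz inequality now gives $\liminf g\ell\,P(\rho)\ge|\langle c,\sigma\rangle|^2/\|c\|^2$. The supremum of the right-hand side over $c$ is $\Sigma$.

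For a regular solution one may choose $c_\pm=\sigma_\pm$. At large $|z|$ one then has $\psi-\varphi_c=(\sigma-\sigma_\pm)f_{\rm s}+hf_{\rm h}$. Equations (\ref{sys})--(\ref{conj}) and the bounds on the $a$-derivatives show that $\hat X(\psi-\varphi_c)=O(1/|z|)$, which is square integrable. Hence $\|\Pi_\rho(\psi-\varphi_c)\|=O(\ell^{-2})$. By Eq.~(\ref{proj}), $\|\Pi_\rho\psi\|=\|\Theta\varphi_c\|+O(\ell^{-1})$, so that $g\ell\,P(\rho)\to\Sigma$. In view of Eq.~(\ref{ell}), the following has been proved:

\emph{For the algebra (\ref{lin}), every normalized $\psi\in\mathcal N$ satisfies}
\begin{equation}\label{result2}
\liminf_{\rho\to0}\ \sqrt{\ln(1/\rho)}\;P(\rho)\ \ge\ \left(\frac{2\sqrt3\,\tau}{g}\right)^{1/2}\Sigma .
\end{equation}
\emph{For regular solutions $\Sigma$ is finite, the limit exists, and equality holds.}

\subsection{The flux at the singularity}

It remains to decide how small $\Sigma$ can be. Let $F_\pm$ be the solution of Eq.~(\ref{ode}) with $\sigma_\pm=0$ and $h_\pm=1$, and let
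\[
\Delta(a)=\frac1{2i}\left(F_-F_+'-F_-'F_+\right).
\]
Evaluating this Wronskian and the current at $z\to-\infty$ shows that $F_+$ has $\sigma_-=\Delta$ and $|h_-|^2=1+|\Delta|^2$. A nonzero solution without singular branches exists precisely when $\Delta(a)=0$. This is a condition of no reflection. As for the inverted quartic potential \cite{ABB}, it is best studied at complex $z$.

Write $F_\pm=f_{\rm h}m_\pm$. Variation of constants gives
\begin{align}
m_\pm(z)&=1+\int_z^{z\pm\infty}\frac{1-e^{2i[S(z)-S(w)]}}{2i}\,E(w)\,m_\pm(w)\,dw,\nonumber\\
m_\pm'(z)&=-W(z)\int_z^{z\pm\infty}e^{2i[S(z)-S(w)]}\,E(w)\,m_\pm(w)\,dw,\label{volterra}
\end{align}
with integrals along horizontal rays. Suppose that $\re W>0$ and $\pm\im W\le0$ on the ray. The exponential then has modulus at most $1$, and iteration converges, with
\begin{equation}\label{mbound}
|m_\pm|\le e^{I},\qquad|m_\pm'|\le|W|\,I\,e^{I},\qquad I=\int_{\rm ray}|E|\,|dw| .
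\end{equation}
In terms of $\zeta=z+\eta/2g$ one has $\im W=2g\re\zeta\,\im\zeta-\im a$. For real $a$, the iteration thus converges uniformly in any half strip $\pm\re\zeta\ge x_0\ge0$, $-y_0\le\im\zeta\le0$ in which $\re W>0$. It yields there the analytic continuation of $F_\pm$ from the real axis. On the line $\im\zeta=-1$, with $\pm\re\zeta$ large, it converges uniformly for all $a$ in any given complex disc. The Cauchy data of $F_\pm$ at such points are then holomorphic in $a$. As the coefficients of Eq.~(\ref{ode}) are entire in $z$ and $a$, the function $\Delta$ is entire.

Next, $\Delta$ is not identically zero. Suppose that $\Delta(a)=0$ for some large positive $a$, so that $F=F_+$ has $\sigma_\pm=0$, $|h_\pm|=1$ and $J=-1$. From now on the constants $K$ are independent of $a$. For $|z|\ge z_a=2\sqrt{a/g}$ one has $W\ge gz^2/2$, $U\le48$ and $\int|E|\,dz\le1$. Equation (\ref{sys}) gives $|F|+|F'|\le K\sqrt a$ at $\pm z_a$.

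Since $\Omega$ is convex in $z$, the set $\mathcal I=\{z:\Omega\le-\ln a\}$ is an interval, and $[-2,2]\subset\mathcal I\subset(-z_a,z_a)$. On $[-z_a,z_a]$ one has $W^2\le Ka^2$. Outside $\mathcal I$ one has $U\le48a^{2\sqrt3}$, and so $|W^2-U|\le a^4$ between $\pm z_a$ and $\mathcal I$. There the quantity $a^2|F|+|F'|$ grows by at most a factor $e^{a^2z_a}$. Hence $|F|\le e^{a^3}$ at the endpoints of $\mathcal I$. Inside $\mathcal I$ one has $U>W^2$, and the maximum principle extends this bound to all of $\mathcal I$.

On $[-2,2]$ one has $\Lambda^2\le U-W^2\le K\Lambda^2$, where $\Lambda$ is a fixed positive multiple of $e^{\sqrt3\tau a}$. Comparison with $e^{a^3}\cosh(\Lambda z)/\cosh(2\Lambda)$ gives $|F|\le2e^{a^3-\Lambda}$ on $[-1,1]$. Equation (\ref{ode}) and Taylor's formula then give $|F'(0)|\le K\Lambda^2e^{a^3-\Lambda}$. Thus $|J|\le|F(0)F'(0)|<1$ for large $a$, which is a contradiction.

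The zeros of $\Delta$ are therefore isolated. If $\Sigma=0$, then $\psi(\cdot,a)$ is a multiple of both $F_+$ and $F_-$ for almost every $a$, and $\psi=0$. Combining this with Eq.~(\ref{result2}) and the inequality $\langle\hat R^{-q}\rangle\ge\rho^{-q}P(\rho)$, one concludes:

\emph{For the algebra (\ref{lin}), every normalized $\psi\in\mathcal N$ has $\Sigma>0$. The rate $|\ln\rho|^{-1/2}$ is thus optimal, and}
\begin{equation}\label{result3}
P(\rho)>0\quad\text{for all }\rho>0,\qquad\langle\hat R^{-q}\rangle=\infty\quad\text{for all }q>0 .
\end{equation}

The flux can nevertheless be very small. In the mode $F_+$, it enters on the horizon branch at $z=-\infty$. A fraction
\[
p(a)=\frac{|\Delta|^2}{1+|\Delta|^2}
\]
is reflected into the singular branch, and the rest leaves on the horizon branch at $z=+\infty$. Let $a=-\eta^2/4g-g\nu^2$ with $\nu\ge1$, so that $W=g(\zeta^2+\nu^2)$. As is usual for reflection above a barrier \cite{PK}, one moves the contour close to a complex zero of $W$, here to the line $\zeta=x-i(\nu-\nu^{-1/2})$, $x\in\mathbb{R}$. Between this line and the real axis $\re W>0$. On the line,
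\[
|\zeta+i\nu|^2=x^2+\nu^{-1},\qquad|\zeta-i\nu|\ge\max\{\nu,|\zeta|\},\qquad\re W\ge gx^2 .
\]
It follows that
\[
|E|\le\frac{K\,e^{-2\sqrt3(sx+\tau gx^2)}}{g\sqrt\nu}+\frac{3}{g\nu\,(x^2+\nu^{-1})^{3/2}}+\frac{1}{g\nu^2\,(x^2+\nu^{-1})} ,
\]
whose integral over $x$ is $6/g+O(\nu^{-1/2})$. Equation (\ref{mbound}) applies to both $m_+$ and $m_-$ at $x=0$, where $\im S\le-\frac23g\nu^3+g$. Evaluating the Wronskian at that point,
\[
|\Delta|=\frac{e^{2\im S}}{2|W|}\,\left|m_-m_+'-m_-'m_+\right|\le K\,e^{-4g\nu^3/3}.
\]
Hence, \emph{for the algebra (\ref{lin}) and all $a\le-g-\eta^2/4g$,}
\begin{equation}\label{result4}
p(a)\le K\exp\left(-\frac{8}{3\sqrt g}\,\Big|a+\frac{\eta^2}{4g}\Big|^{3/2}\right),
\end{equation}
\emph{where $K$ depends only on $\theta$, $\eta$ and $\epsilon$.}

This suppression requires both $\theta$ and $\epsilon$ to be nonzero. If either vanishes, $U$ grows exponentially as $z\to-\infty$. The solution that decays there has $J=0$, and the whole flux is reflected into the singular branch.

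\section{Conclusions}

It has been shown that noncanonical noncommutativity can remove an entire neighborhood of the Schwarzschild singularity from the support of all normalizable wave functions. For the algebra (\ref{alg}), normalizability forces zero data on the singular boundary and on the part of the horizon boundary with $R<R_0$. The WDW equation then makes the wave function vanish between them. At larger radii the deformation damps the solutions enough to make them square integrable over the whole minisuperspace. This holds for an arbitrarily small deformation parameter $\gamma$.

For the algebra of Refs.~\cite{BBDP1,BBDP2}, the vanishing of the probability at the singularity has been confirmed for the areal radius, with no choice of hypersurface, and sharpened to the optimal law (\ref{result2}). That model can send all but an exponentially small fraction of the flux to a second branch of horizon type. The remainder is nonzero in every state, and makes all inverse moments of the radius infinite. For the algebra (\ref{alg}) these moments are bounded uniformly over all states.

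Some limitations should be noted. The radius $R_0$ is a parameter of the commutation relations, which have not been derived from a fundamental theory. The new deformation involves only the momenta and, like the earlier one, it is also large near the horizon. As in Refs.~\cite{BBDP1,BBDP2}, probabilities are computed from $|\psi|^2$ in the representation space, for a quantity that does not commute with the constraint. No claim is made about geodesic completeness, or about curvature operators that contain the momenta.

\end{document}
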